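\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\tom}{\tilde{\omega}}
\newcommand{\he}{\hat{e}}
\newcommand{\VA}{\mathrm{VA}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\vac}{\mathbf{1}}

\begin{document}

\title[McKay's observation and pairs of Ising vectors]
{McKay's observation and the moduli space of pairs of Ising vectors}
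\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{17B69, 17B68, 20D08}

\begin{abstract}
We classify the pairs of Ising vectors in unitary vertex operator algebras whose Miyamoto involutions act as $-1$ on the weight one space. Every such pair generates a subalgebra of $V_{\sqrt2E_8}$, and the isomorphism classes of pairs correspond bijectively to the conjugacy classes of the compact Lie group $E_8$. For a metric defined by the weight one vectors, these classes form a Euclidean simplex. Its vertices are the nine algebras of Lam, Yamada and Yamauchi. McKay's diagram for the Monster, including its edges, is the Coxeter diagram of this simplex.
\end{abstract}
\maketitle

\section{Introduction}

This article takes up the work of Lam, Yamada and Yamauchi \cite{LYY1,LYY2} on McKay's observation \cite{C,McK}. The product of two $2A$-involutions of the Monster lies in one of nine classes. These can be placed on the extended $E_8$ diagram
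\begin{equation}\label{mckay}
\begin{array}{ccccccccccccccc}
&&&&&&&&&&3C\\
&&&&&&&&&&|\\
1A&-&2A&-&3A&-&4A&-&5A&-&6A&-&4B&-&2B
\end{array}
\end{equation}
in such a way that their orders are the marks of the nodes.

The $2A$-involutions are the Miyamoto involutions $\tau_e$ \cite{M1} of the Ising vectors $e$ of the Moonshine vertex operator algebra (VOA) $V^\natural$. In \cite{LYY1,LYY2} a pair of Ising vectors of $V_{\sqrt2E_8}$ is attached to each node. Sakuma \cite{Sa} proved that two Ising vectors of a unitary VOA with $V_1=0$ always generate the Griess algebra of one of these pairs, and the passage from the Griess algebra to the VOA is studied in \cite{M2,SY,DZ,Zh,JZ}. These results match two lists of nine objects, but they give no meaning to the edges of \eqref{mckay}. Other approaches are found in \cite{GN,GL} and in \cite{Du}, where the diagram is recovered from the discrete groups of monstrous moonshine.

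In this article we shall show that the nine pairs are the vertices of a connected moduli space, which appears when weight one vectors are allowed. Call an Ising vector $e$ of a unitary VOA $V$ \emph{admissible in $V$} if $\tau_e=-1$ on $V_1$. Equivalently, $V^{\tau_e}$ has no vector of weight one. Call a pair $(e,f)$ \emph{admissible} if $e$ and $f$ are admissible in the subalgebra $\VA(e,f)$ which they generate. This is automatic when $V_1=0$. Two pairs are \emph{isomorphic} if an isomorphism of the algebras they generate carries one pair to the other.

For $p\in\R\otimes E_8$ the vector
\begin{equation}\label{ep}
\he_p=\frac1{16}\om+\frac1{32}\sum_{\al\in E_8,\ |\al|^2=2}e^{2\pi i(\al,p)}\,e^{\sqrt2\al}
\end{equation}
is an admissible Ising vector of $V_{\sqrt2E_8}$. Put $\he=\he_0$ and $U_p=\VA(\he,\he_p)$. Let $\Delta$ be the closed fundamental alcove of $E_8$.

\begin{theorem}\label{main}
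Every admissible pair of Ising vectors is isomorphic to $(\he,\he_p)$ for exactly one $p\in\Delta$. Thus the isomorphism classes of admissible pairs correspond bijectively to the conjugacy classes of the compact Lie group $E_8$.
\end{theorem}

\begin{theorem}\label{faces}
Let $F$ be the open face of $\Delta$ containing $p$. Then $(U_p)_1$ is the complex span of $F-p$. In particular, $(U_p)_1=0$ if and only if $p$ is a vertex.
\end{theorem}

If $g\in E_8$ corresponds to $(e,f)$, then \eqref{ep} gives $\la e,f\ra=(8+\operatorname{tr}\operatorname{Ad}g)/2^{10}$.

The geometry of $\Delta$ can be described without mentioning $E_8$. For an admissible pair $(e,f)$, the hermitian vectors $t$ of weight one in $\VA(e,f)$ form a Euclidean space. They deform the pair to $(e,\sigma_tf)$, where $\sigma_t=\exp(\sqrt2\pi i\,t_{(0)})$. Define the distance between two isomorphism classes to be the infimum of $|t-t'|$ over all ways of representing them as $(e,\sigma_tf)$ and $(e,\sigma_{t'}f)$.

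\begin{corollary}\label{diagram}
With this distance, the isomorphism classes of admissible pairs form a Euclidean simplex of dimension $8$. Its vertices are the classes with $\VA(e,f)_1=0$, which are those of types $1A,2A,\dots,3C$. The facets opposite to two vertices meet at the angle $\pi/3$ if the two types are joined in \eqref{mckay}, and at the angle $\pi/2$ otherwise.
\end{corollary}

The proof enlarges the VOA until $E_8$ becomes visible. We decompose an Ising vector into eigenvectors for $V_1$. An eigenvector whose charge has squared length strictly between $1$ and $2$ produces a parafermion subalgebra. This subalgebra can be replaced by a lattice VOA, which increases $\dim V_1$. When no such charge is left, the charges form a projection of the $E_8$ root system.

This part of the argument does not use Sakuma's theorem. That theorem is used afterwards to handle the second Ising vector, together with the results of \cite{Zh,DZ} on type $5A$. We do not give a new derivation of the list of nine Griess algebras. Ising vectors in the orbifolds $V_L^+$ of rootless lattices were classified in \cite{LS,Sh}, and the fusion law of an Ising vector when $V_1\neq0$ was computed in \cite{DO}. To our knowledge, pairs with $V_1\ne0$ have not been classified before.

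The article is arranged as follows. Section 2 fixes the notation and states the extension lemma. In Section 3 we study one Ising vector together with $V_1$. Section 4 deals with the pairs which generate no vector of weight one, and Section 5 proves the results above. The appendices contain the proof of the extension lemma and the VOA structure at the vertices.

\section{Preliminary}

Unless otherwise stated, a VOA $V$ is unitary with $V_0=\C\vac$. Thus it has an antilinear involutive automorphism $v\mapsto v^*$ such that $(u,v)=\la u^*,v\ra$ is positive definite, where $\la\,,\ra$ is the invariant bilinear form with $\la\vac,\vac\ra=1$. Subalgebras are stable under $*$ and $L(1)$, and they have their own Virasoro elements. A $*$-stable set of quasi-primary vectors generates such a subalgebra, and the unitary structure of a VOA is unique up to isomorphism \cite[Section 5]{CKLW}.

We write $\partial=L(-1)$, and $u\cdot v=u_{(1)}v$ for $u,v\in V_2$. For quasi-primary $u,v,w\in V_2$, the adjoint of $v_{(n)}$ is $(v^*)_{(2-n)}$ and the form $\la u\cdot v,w\ra$ is symmetric. The commutator formula gives
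\begin{align}
[u_{(2)},v_{(0)}]&=[u_{(1)},v_{(1)}]+(u\cdot v)_{(1)}+(u_{(2)}v)_{(0)},\label{c1}\\
[u_{(3)},v_{(-1)}]&=[u_{(1)},v_{(1)}]+2(u\cdot v)_{(1)}+3(u_{(2)}v)_{(0)}+\la u,v\ra.\label{c2}
\end{align}

\subsection{Conformal vectors}
A \emph{conformal vector} is a quasi-primary vector $s=s^*\in V_2$ with $s\cdot s=2s$. The operator $s_{(1)}$ is nonnegative, and its kernel is the commutant of $s$. Orthogonal conformal vectors $s,u$ commute, because $(u,s_{(1)}u)=2\la s,u\ra$. An \emph{Ising vector} is a conformal vector $e$ of central charge $1/2$. The automorphism $\tau_e$ is $-1$ on the $L(\frac12,\frac1{16})$-isotypic component of $V$ and $1$ on the other two.

\begin{lemma}\label{ising}
Let $e$ be admissible in $V$ and put $L_n=e_{(n+1)}$.
\begin{enumerate}
\item $V_1$ is abelian and $L_0=1/16$ on $V_1$.
\item If $v\in V_2$ and $\tau_ev=v$, then $L_0^2v=\frac12L_0v+12\la e,v\ra e$.
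\item If $v$ has weight at most $3$ and $\tau_ev=-v$, then
\[L_0v=\tfrac1{16}v+8L_{-1}L_1v-32L_{-2}L_2v.\]
\end{enumerate}
\end{lemma}

\begin{proof}
A Lie algebra with $-1$ as an automorphism is abelian, and $V_1$ consists of highest weight vectors for $e$. This gives (1). In (2) we have $L_1v=0$ by parity. Hence $v-4\la e,v\ra e$ is a sum of highest weight vectors of weights $0$ and $1/2$, and the identity follows. In (3) only the levels $0,1,2$ of $L(\frac12,\frac1{16})$ occur. They are one-dimensional, and $(L_{-1}L_1,L_{-2}L_2)$ acts on them as $(0,0)$, $(\frac18,0)$ and $(\frac94,\frac12)$.
\end{proof}

\subsection{The nine algebras}\label{nine}
For a root $\al$ of an irreducible root lattice $R$ with Coxeter number $h$, set
\[
s_\al=\tfrac18\al(-1)^2\vac-\tfrac14(e^{\sqrt2\al}+e^{-\sqrt2\al}),\quad
s(R)=\frac4{h+2}\sum_{\al>0}s_\al,\quad \tom(R)=\om-s(R).
\]
These are conformal vectors of $V_{\sqrt2R}$ \cite{DLMN}.

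Let $q$ be the vertex of $\Delta$ opposite to the wall given by the node $nX$ of \eqref{mckay}. It has order $n$ modulo $E_8$. The roots $\al$ with $(\al,q)\in\Z$ span the lattice $R_1\oplus\dots\oplus R_l$ whose diagram is obtained by deleting that node. Let $h_j$ be the Coxeter number of $R_j$ and let $\tom^j=\tom(R_j)$. By \cite{LYY2}, $U_q$ is the commutant of $s(R_1),\dots,s(R_l)$ in $V_{\sqrt2E_8}$. Its weight two space has as a basis the $\tom^j$ and the vectors
\[
Z^m=\sum_{(\al,q)\in m/n+\Z}e^{\sqrt2\al},\qquad 0<m<n,
\]
where $\al$ runs over roots. Each $Z^m$ is an eigenvector of each $\tom^j_{(1)}$, say with eigenvalue $w_{jm}$. The $Z^m$ span the same space as the differences $\he_{mq}-\he$. The average of the $\he_{mq}$ is $\sum_ja_j\tom^j$, where $a_j=(h_j+2)/32$.

For a root $\be$ of $R_j$, put
\[
H_j=\sum_{\al}(\al,\be)^2\cos2\pi(\al,q)
=4h_j+\sum_{0<m<n}\frac{2\,|Z^m|^2\,w_{jm}}{\operatorname{rank}R_j}\cos\frac{2\pi m}n .
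\]
The numbers $|Z^m|^2$ and $w_{jm}$ are listed in \cite[Appendix A]{LYY2}. They give Table \ref{tabH}.

\begin{table}[ht]
\caption{The components $R_j$ and the numbers $H_j$}\label{tabH}
\begin{tabular}{c|c|c||c|c|c}
$1A$&$E_8$&$120$&$6A$&$A_5,\ A_2,\ A_1$&$-12,\ 6,\ 4$\\
$2A$&$A_1,\ E_7$&$-104,\ 24$&$4B$&$A_7,\ A_1$&$-8,\ 8$\\
$3A$&$A_2,\ E_6$&$-42,\ 12$&$2B$&$D_8$&$-8$\\
$4A$&$A_3,\ D_5$&$-24,\ 8$&$3C$&$A_8$&$-6$\\
$5A$&$A_4,\ A_4$&$-5\mp5\sqrt5$&&&
\end{tabular}
\end{table}

\subsection{Parafermion algebras and the extension lemma}\label{para}
We shall use two families of subspaces $P^j\subset N^j$, $j\in\Z_k$, of modules for lattice VOAs.
\begin{enumerate}
\item[(A)] $N^j=V_{\sqrt2(A_{k-1}+j\varpi_1)}$, where $\varpi_1$ is the first fundamental weight, and $P^j$ is the kernel of $s(A_{k-1})_{(1)}$.
\item[(B)] $k=2$, $N^0=N^1=V_{\Z\be}$ with $|\be|^2=2$, and $P^j=V_{2\Z\be+j\be}$.
\end{enumerate}
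In both cases $P=P^0$ is a rational VOA, and the $P^j$ are inequivalent simple current modules with $P^i\times P^j=P^{i+j}$.

In case (A), $P$ is the parafermion algebra, that is, the commutant of the Cartan subalgebra in the simple affine VOA $\cL(k,0)$ of $sl_2$ at level $k$. The integrable module $\cL(k,l)$ is a sum of copies of the $P^j$ if $l\in\{0,k\}$, and it contains no $P^j$ otherwise. The spaces $P^j$ and $N^j$ have the same lowest weight. For these facts see \cite{ALY,AYY} and \cite[Proposition 2.1 and Appendix B]{LYY2}. We denote the Virasoro element of $P$ by $\om_P$.

Suppose that $P$ is a subalgebra of $V$. We call a vector \emph{$P$-simple} if it lies in a sum of $P$-submodules isomorphic to modules $P^j$. By the fusion rules, the $P$-simple vectors are closed under all products.

\begin{lemma}\label{ext}
Suppose that $V$ is generated by $P$-simple vectors, so that $V=\bigoplus_jP^j\otimes C^j$ with multiplicity spaces $C^j$. Then $\widetilde V=\bigoplus_jN^j\otimes C^j$ is a unitary VOA which contains $V$ and $N^0$ as subalgebras.
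\end{lemma}

The proof is given in Appendix A.

\begin{lemma}\label{grow}
In case (A) of Lemma \ref{ext}, suppose that $k\ge2$ and that $P$ commutes with $V_1$. Then $\dim\widetilde V_1=\dim V_1+k-1$. If $e$ is admissible in $V$ and $\la e,\om_P\ra=(k-1)/32$, then $e$ is admissible in $\widetilde V$.
\end{lemma}

\begin{proof}
For $j\neq0$ the spaces $N^j$ and $P^j$ have the same positive lowest weight. A vector of weight one in $N^j\otimes C^j$ would therefore give one in $P^j\otimes C^j$, and there is none. So $\widetilde V_1=V_1\oplus N^0_1$.

Each $s_\al\in N^0$ commutes with $V$, and $(s_\al)_{(1)}$ acts on $\widetilde V_1$ as half the projection onto $\C\al$. Hence every root is an eigenvector of $e_{(1)}$, and $e_{(1)}$ is a scalar on $N_1^0$. Its trace there is $2\la e,\om_P+s(A_{k-1})\ra=(k-1)/16$, so the scalar is $1/16$.
\end{proof}

\section{The charges of an Ising vector}

In this section $e$ is admissible in $V$, $\tau=\tau_e$ and $L_n=e_{(n+1)}$. We shall prove that $\VA(e,V_1)$ is a subalgebra of $V_{\sqrt2E_8}$.

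Let $\fa=\fa(V)=\{x\in V_1\mid x^*=-x\}$ be the space of \emph{hermitian} vectors, and let $r=\dim\fa$. For $x,y\in\fa$ we have $x_{(1)}y=(x,y)\vac$, and the adjoint of $x_{(n)}$ is $x_{(-n)}$. We write $x^n=x_{(-1)}^n\vac$. Let $\om_\fa$ be the Virasoro element of the Heisenberg VOA generated by $\fa$, and let $K$ be its commutant. The space of vectors of \emph{charge} $\ga\in\fa$ is
\[
V^\ga=\{v\in V\mid x_{(0)}v=\sqrt2(\ga,x)v\text{ for all }x\in\fa\}.
\]
The automorphism $\sigma_t$ acts on it as $e^{2\pi i(\ga,t)}$, and $V_n^\ga=0$ unless $|\ga|^2\le n$.

Let $\ga\ne0$. Since $V_1^\ga=0$, every $v\in V_2^\ga$ is a highest weight vector for the Heisenberg and Virasoro algebras. Hence, for $w\in V_2^{-\ga}$,
\begin{equation}\label{ope}
v_{(2)}w=\sqrt2\la v,w\ra\ga,\qquad
v\cdot w=\la v,w\ra\bigl(\ga^2+\tfrac1{\sqrt2}\partial\ga\bigr)+\kappa(v,w),
\end{equation}
where $\kappa(v,w)\in K_2$. Since $x_{(1)}e=x/16$ for $x\in\fa$, we can write
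\begin{equation}\label{dec}
e=\frac1{32}\sum_\ga X_\ga,\qquad X_\ga\in V_2^\ga,\qquad X_0=2\om_\fa+\kappa_0,\quad\kappa_0\in K_2 .
\end{equation}
Then $X_\ga^*=\tau X_\ga=X_{-\ga}$. Put $c(\ga)=|X_\ga|^2$ and $\Sigma=\{\ga\ne0\mid c(\ga)\neq0\}$.

\subsection{Identities in small weights}

\begin{lemma}\label{mom}
For a unit vector $x\in\fa$ and $n=1,2,3$, the sum $\sum_\de c(\de)(\de,x)^{2n}$ equals $60,36,30$, respectively.
\end{lemma}

\begin{proof}
The sum is $2^{10-n}\mu_n$, where $\mu_n=|x_{(0)}^ne|^2$. From \eqref{dec} and the relation $[x_{(m)},(X_\ga)_{(n)}]=\sqrt2(\ga,x)(X_\ga)_{(m+n)}$ for $\ga\neq0$, we get
\begin{gather*}
L_{-1}x=\tfrac1{16}\partial x-x_{(0)}e,\qquad L_0x^2=\tfrac18x^2+x_{(0)}^2e,\\
L_1x^3=-x_{(0)}^3e,\qquad L_2x^3=\tfrac3{16}x,\qquad(x^3,L_0x^3)=\tfrac98 .
\end{gather*}
Since $|L_{-1}x|^2=1/8$, we have $\mu_1=15/128$. Pairing Lemma \ref{ising}(2) for $x^2$ with $x^2$ gives $\frac1{32}+\mu_2=\frac18+\frac3{64}$, so $\mu_2=9/64$. Pairing Lemma \ref{ising}(3) for $x^3$ with $x^3$ gives $\frac98=\frac38+8\mu_3-\frac98$, so $\mu_3=15/64$.
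\end{proof}

By polarization, for orthonormal $x,y,z$,
\begin{equation}\label{pol}
\begin{gathered}
\sum c(\de)(\de,x)^2(\de,y)^2=12,\qquad \sum c(\de)(\de,x)^4(\de,y)^2=6,\\
\sum c(\de)(\de,x)^2(\de,y)^2(\de,z)^2=2 .
\end{gathered}
\end{equation}

\begin{lemma}\label{prod}
For $\de\ne0$ and every $\ga$,
\begin{equation}\label{rec}
X_\ga\cdot X_{\de-\ga}-X_{\ga+\de}\cdot X_{-\ga}=\bigl(c(\ga)(\ga,\de)+\nu\bigr)X_\de,
\end{equation}
where $\nu=\pm2$ if $\ga=\pm\de$ and $\nu=0$ otherwise. Consequently $X_\ga\cdot X_{\de-\ga}$ is a multiple of $X_\de$, with a coefficient which depends only on $c|_\Sigma$, and
\begin{equation}\label{string}
\sum_{j\in\Z}c(\ga+j\de)(\ga+j\de,\de)=0\qquad\text{for }\de\in\Sigma.
\end{equation}
\end{lemma}

\begin{proof}
Let $v=X_\ga-X_{-\ga}$. By \eqref{ope}, $L_1v=-\frac{\sqrt2}{16}c(\ga)\ga$. Lemma \ref{ising}(3) and the formula for $L_{-1}x$ give
\[
32\,e\cdot v\equiv2v+c(\ga)\sum_\de(\ga,\de)X_\de \pmod{\partial V_1}.
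\]
The component of charge $\de$ is \eqref{rec}. If $\ga$ runs through a progression with difference $\de$, the left hand sides telescope. This gives the other two assertions.
\end{proof}

A condition of the form \eqref{string} also occurs in the theory of trigonometric $\vee$-systems \cite{Fe}.

\begin{lemma}\label{four}
Let $g=|\ga|^2\ge1$, $v\in V_2^\ga$ and $\ep=\la e,v\ra$. Then
\begin{equation}\label{vv}
\la e,\kappa(v,v^*)\ra=\tfrac1{16}(1-g)|v|^2+32g|\ep|^2 .
\end{equation}
If $|v|=1$ and $\tau v=v^*$, then $\ep$ is real and
\begin{equation}\label{14}
\la e_{(-1)}e,\,v_{(-1)}v\ra=\tfrac7{512}+14(1-g)\ep^2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $y=L_1v=-\sqrt2\ep\ga$ and $v_\pm=v\pm\tau v$. Then $v_-$ is the sum of a highest weight vector of weight $1/16$ for $e$ and of $16L_{-1}y$. The latter has $L_0$-eigenvalue $17/16$ and squared norm $d=64g|\ep|^2$. Since $V_2^{2\ga}=0$, we have $(\tau v,L_0v)=0$. Hence
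\[
2\la e,v\cdot v^*\ra=(v_+,L_0v_+)=(v_-,L_0v_-)=\tfrac18|v|^2+d .
\]
Together with \eqref{ope} and $\la e,\ga^2\ra=g/16$, this gives \eqref{vv}.

Now let $|v|=1$ and $\tau v=v^*$. By Lemma \ref{ising}(2),
\[
4\la L_0v,L_0v\ra=(v_+,L_0^2v_+)-(v_-,L_0^2v_-)
=\bigl(\tfrac1{16}+\tfrac d2+48\ep^2\bigr)-\bigl(\tfrac1{128}+\tfrac{9d}8\bigr).
\]
We have $v\cdot v=0$, $e\cdot v=v\cdot e+\partial y$ and $\la\partial y,e\cdot v\ra=\la y,y\ra=-2g\ep^2$. So \eqref{c2} gives
\begin{align*}
\la e,e_{(3)}v_{(-1)}v\ra&=2\ep^2+\la v\cdot e,e\cdot v\ra+3\la e,y_{(0)}v\ra\\
&=2\ep^2+\la L_0v,L_0v\ra+2g\ep^2-6g\ep^2,
\end{align*}
which is \eqref{14}.
\end{proof}

\subsection{Parafermion subalgebras}
In the next proof we turn a field into a current by tensoring with a negative definite lattice. This device is borrowed from \cite{FST}.

\begin{proposition}\label{sl2}
Suppose that $V_2^\ga\ne0$ and $g=|\ga|^2>1$.
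\begin{enumerate}
\item $k=1/(g-1)$ is an integer, $V_2^\ga=\C X_\ga$ and $c(\ga)=k$.
\item $K$ contains a parafermion algebra $P$ of level $k$ which does not depend on $e$ (with $P=\C\vac$ if $k=1$), and $\la e,\om_P\ra=(k-1)/32$.
\item $s=\frac1{k+3}\bigl(\om_P+\frac k2\ga^2-X_\ga-X_{-\ga}\bigr)$ is a conformal vector which commutes with $e$.
\item $e$ is $P$-simple.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $v\in V_2^\ga$. Since $|2\ga|^2>4$, we have $v_{(n)}v=0$ for $n\ge-1$, and then $v_{(-2)}v=0$ by skew symmetry. The vectors with $\tau v=v^*$ form a real form of $V_2^\ga$. By \eqref{14}, every unit vector in this real form satisfies $\la e,v\ra^2=k/2^{10}$. Hence $\dim V_2^\ga=1$ and $c(\ga)=k$.

Let $(\eta,\eta)=-2$. In the vertex algebra $V\otimes V_{\Z\eta}$ put
\[
E=X_\ga\otimes e^\eta,\qquad F=X_{-\ga}\otimes e^{-\eta},\qquad H=k(\sqrt2\ga+\eta).
\]
By \eqref{ope} and the vanishing just noted, these satisfy the relations of affine $sl_2$ at level $k$. The vector $E_{(-1)}^n\vac$ has weight $n$, while a nonzero vector with its charges has weight at least $n^2g-n^2=n^2/k$. So it is zero for $n>k$. Since $F_{(1)}E_{(-1)}^n\vac=n(k-n+1)E_{(-1)}^{n-1}\vac$, it follows that $k$ is an integer and that $E,F$ generate $\cL(k,0)$.

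(2) Let $P$ be the commutant of $H$ in $\cL(k,0)$. The vectors of $V_1+\C\eta$ orthogonal to $H$ commute with $E$ and $F$. So $P$ commutes with $V_1$ and $\eta$, and hence $P\subset K$. It is $*$-stable, because $*$ extends to an antilinear automorphism which exchanges $E$ and $F$. It depends only on the lines $V_2^{\pm\ga}$. The Sugawara formula and \eqref{ope} give $\om_P=\kappa(X_\ga,X_{-\ga})/(k+2)$. By \eqref{vv},
\[
(k+2)\la e,\om_P\ra=-\tfrac1{16}+\tfrac1{32}k(k+1)=\tfrac1{32}(k+2)(k-1).
\]

(3) Tensor further with $V_{\Z\zeta}=\cL(1,0)$, where $(\zeta,\zeta)=2$, and put $\xi=\eta-\zeta$. The coset Virasoro element \cite{GKO} of $\cL(k,0)\otimes\cL(1,0)$ is
\[
\tilde s=\frac1{k+3}\Bigl(\om_P+\frac k4(\sqrt2\ga+\xi)^2-X_\ga\otimes e^\xi-X_{-\ga}\otimes e^{-\xi}\Bigr).
\]
Since $(\xi,\xi)=0$, the vectors $e^{\pm\xi}$ generate a commutative vertex algebra $A$. There is a homomorphism $A\to\C$ with $e^{\pm\xi}\mapsto1$ and $\xi\mapsto0$. The induced homomorphism $V\otimes A\to V$ sends $\tilde s$ to $s$, so $s$ is a conformal vector. It commutes with $e$ because
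\[
(k+3)\la e,s\ra=\tfrac{k-1}{32}+\tfrac{k+1}{32}-\tfrac{2k}{32}=0 .
\]

(4) By \cite{DLM}, $V\otimes V_{\Z\eta}$ is a direct sum of modules $\cL(k,l)$. Write $V=V'\oplus V''$ as a $P$-module, where $V'$ is the space of $P$-simple vectors. By Subsection \ref{para}, $V''\otimes V_{\Z\eta}$ is the sum of the components with $0<l<k$. By \cite{GKO}, $\tilde s_{(1)}$ is semisimple on $\cL(k,l)\otimes\cL(1,0)$, with lowest weights
\[
\frac{((l+1)(k+3)-m(k+2))^2-1}{4(k+2)(k+3)}
\]
for certain integers $m$. These are positive when $0<l<k$. Now $V''$ is a quotient of $V''\otimes A$, so $s_{(1)}$ preserves $V''$ and is injective on it. Likewise $s_{(1)}$ preserves $V'$. Since $s_{(1)}e=0$, we get $e\in V'$.
\end{proof}

We call $V$ \emph{saturated} if $V_2^\ga=0$ whenever $1<|\ga|^2<2$.

\begin{lemma}\label{sat}
Let $U$ be generated by $U_1$ and a set $\mathcal E\neq\emptyset$ of admissible Ising vectors. Among the VOAs $V\supset U$ in which the members of $\mathcal E$ remain admissible, there is one with $\dim V_1$ maximal and $V=\VA(\mathcal E,V_1)$. Any such $V$ is saturated.
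\end{lemma}

\begin{proof}
By \eqref{dec}, $\frac14=|e|^2\ge r/512$. So the maximum exists, and we may pass to $\VA(\mathcal E,V_1)$. If $V$ were not saturated, Proposition \ref{sl2} would give a subalgebra $P$ of level $k\geq2$ to which Lemmas \ref{ext} and \ref{grow} apply. This contradicts maximality.
\end{proof}

\subsection{The $E_8$ root system}
Let $\Phi=\{\ga\in\Sigma\mid|\ga|^2=2\}$. By Proposition \ref{sl2}, $c=1$ on $\Phi$.

\begin{proposition}\label{class}
Let $V$ be saturated and $r>0$. Then $(\Sigma,c)$ is isometric to the set of nonzero projections of the roots of $E_8$ to $L^\perp$, counted with multiplicity, where $L$ is one of the subdiagrams of $E_8$ in Table \ref{tabS}. If $\Phi\ne\emptyset$, then $\Phi$ is a root system which spans $\fa$, and the other elements of $\Sigma$ are weights of $\Phi$ outside the root lattice.
\end{proposition}

\begin{table}[ht]
\caption{The saturated systems of charges}\label{tabS}
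\begin{tabular}{c|c|l}
$L$&$\Phi$&values of $c$ on $\Sigma\setminus\Phi$\\ \hline
$D_7$&$\emptyset$&$14$ on $\pm\ga$ and $64$ on $\pm\ga/2$, where $r=1$, $|\ga|=1$\\
$E_7$&$A_1$&$56$ on $\pm\ga/2$\\
$D_6$&$A_1\oplus A_1$&$12$ on $(\pm\ga\pm\ga')/2$, and $32$ on $\pm\ga/2$, $\pm\ga'/2$\\
$E_6$&$A_2$&$27$ on the $6$ weights of norm $2/3$\\
$D_5$&$A_3$&$10$ on the $6$ weights of norm $1$, $16$ on the $8$ of norm $3/4$\\
$D_4$&$D_4$&$8$ on the $24$ weights of norm $1$\\
$0$&$E_8$&none
\end{tabular}
\end{table}

\begin{proof}
Let $\ga\in\Sigma$ have maximal norm $g=|\ga|^2$, and write $t=(\ga,\de)$ for $\de\in\Sigma$. If $0<t<g$, then $\de+\Z\ga$ meets $\Sigma$ in at most two consecutive points. So \eqref{string} gives $c(\de)\,t=c(\ga-\de)(g-t)$.

Sum $c(\de)\,t^2(t^2-g^2/4)(g^2-t^2)$ over $\Sigma$ in two ways, first by Lemma \ref{mom} and then by pairing $\de$ with $\ga-\de$. We obtain
\[
15g^3(g-1)(2-g)=5g\sum_{0<t<g}c(\de)\,t^2(g-t)\bigl(t-\tfrac g2\bigr)^2 .
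\]
Hence $g\ge1$, so $g\in\{1,2\}$ by saturation. Both sides then vanish, and $t\in\{0,\pm g/2\}$ for $\de\neq\pm\ga$. It also follows that the reflection in $\ga$ preserves $c$.

Suppose $g=1$. If $y\perp\ga$ were a unit vector, only the $\de$ with $t^2=1/4$ would contribute to the first two sums in \eqref{pol} for $x=\ga$. Their ratio would be $4$, whereas it is $2$. So $r=1$, and Lemma \ref{mom} gives the first row of the table.

Suppose $g=2$. Then $\Phi$ is a simply laced root system. The other elements of $\Sigma$ have norm at most $1$, and their inner products with $\Phi$ lie in $\{0,\pm1\}$. For $\ga\in\Phi$ let $S=\{\de\in\Sigma\mid(\ga,\de)=1\}$. By Lemma \ref{mom} and \eqref{pol}, for every unit vector $y\perp\ga$,
\begin{equation}\label{S}
\sum_Sc(\de)=56,\qquad\sum_Sc(\de)(\de,y)^2=12,\qquad\sum_Sc(\de)(\de,y)^4=6 .
\end{equation}
If $y\perp\Phi$, then $(\de,y)^2\le1/2$ on $S$. By \eqref{S} equality holds for some $\de$, and $\de=\ga/2\pm y/\sqrt2$. Then \eqref{string} gives $c(\ga-2\de)=1$, so $\sqrt2y\in\Phi$. This is a contradiction, and hence $\Phi$ spans $\fa$.

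A nonzero weight of an irreducible component of $\Phi$ has norm at least $1/2$, with equality only for $A_1$. If $\Phi$ is reducible, the first sum in \eqref{pol} shows that all its components are of type $A_1$, and the third shows that there are only two. Then \eqref{S} gives the third row.

Let $\Phi$ be irreducible with Coxeter number $h$. Then $|S\cap\Phi|=2h-4$, and by \eqref{S},
\[
\sum_Sc(\de)\bigl(|\de|^2-\tfrac12\bigr)=12(r-1).
\]
In type $E$ there is no nonzero weight of norm at most $1$, so $2h-4=56$ and $\Phi=E_8$. In type $D_r$, $r\geq4$, such weights have norm $1$. The equation reads $\frac32(4r-8)+\frac12(64-4r)=12(r-1)$, so $r=4$. In type $A_r$, $r\ne3$, they have norm $r/(r+1)$. The equation reads
\[3(r-1)+(29-r)\tfrac{r-1}{r+1}=12(r-1),\]
so $r\le2$. For $A_1,A_2,A_3$ and $D_4$, the first two equations of \eqref{S}, with the invariance of $c$ under the Weyl group and $-1$, give the values in the table. Each row is the projection of the $E_8$ root system along the stated $L$.
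\end{proof}

\begin{theorem}\label{one}
If $e$ is admissible in $V$, there is an embedding $\VA(e,V_1)\to V_{\sqrt2E_8}$ which sends $e$ to $\he$. In particular, $\dim V_1\le8$.
\end{theorem}

\begin{proof}
By Lemma \ref{sat} we may assume that $V=\VA(e,V_1)$ is saturated, and that $r>0$. Identify $\fa$ with $L^\perp$ by Proposition \ref{class}, and let $V'=\VA(\he,\fa)\subset V_{\sqrt2E_8}$. This algebra is fixed by the Weyl group $W(L)$ and commutes with $s(L)$. So $\fa(V')=\fa$, and $V'$ has the same function $c$ as $V$. In either algebra let $B$ be the span of $\kappa_0$, the $X_\ga$ with $\ga\in\Sigma$, and the Heisenberg vectors of weight two.

We first show that
\begin{equation}\label{model}
V'_2=B,\qquad V_3'=\partial B+\fa_{(-1)}B .
\end{equation}
Only the lattice vectors $0$ and $\sqrt2\al$, with $\al$ a root, occur in these weights. The roots with a given projection to $\fa$ form one $W(L)$-orbit. Since $L$ is zero or irreducible of type $D$ or $E$, the fixed space of the stabilizer of a root $\al$ is $\fa+\R\al$, and $W(L)$ has no cubic invariant on $\R L$. So the $W(L)$-invariants of weight two are spanned by $B$ and $s(L)$, and those of weight three are obtained from these by $\partial$ and $\fa_{(-1)}$. Taking the kernel of $s(L)_{(1)}$ gives \eqref{model}.

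Next we compare the products $u_{(n)}v$ for $u,v\in B$ and $n\ge1$. By \eqref{ope} and Lemma \ref{prod} they agree in $V$ and $V'$, except possibly for $\kappa_0\cdot\kappa_0$ and the terms $\kappa_\ga=\kappa(X_\ga,X_{-\ga})$. The Gram matrix of $\kappa_0$ and the $\kappa_\ga$ depends only on $c$. Indeed, $|\kappa_0|^2$ is given by $|e|^2=1/4$, and $\la\kappa_0,\kappa_\ga\ra=\la\kappa_0\cdot X_\ga,X_{-\ga}\ra$. Moreover $\la\kappa_\ga,\kappa_\de\ra$ is the only unknown in
\[
(L_0v,L_0w)=\tfrac12(v,L_0w)+12\la e,v\ra\la e,w\ra,\qquad v=X_\ga+X_{-\ga},\ w=X_\de+X_{-\de}.
\]
In $V'$ each $\kappa_\ga$ is a multiple of $\kappa_0$. By positivity it is the same multiple in $V$. Then $e\cdot e=2e$ determines $\kappa_0\cdot\kappa_0$.

By \eqref{c1}, the products just compared determine all inner products among $\partial B$, $\fa_{(-1)}B$ and the vectors $u_{(0)}v$ with $u,v\in\{\kappa_0\}\cup\{X_\ga\mid\ga\in\Sigma\}$. By \eqref{model} and positivity, $u_{(0)}v$ is therefore the same element of $\partial B+\fa_{(-1)}B$ in both algebras.

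A correlation function of vectors of $V_1\oplus B$ vanishes at infinity in its first variable, so it is determined by its polar parts. These are computed from correlation functions of smaller total weight, by the same formulas in $V$ and $V'$. By induction all correlation functions agree. Since both algebras are generated by $V_1\oplus B$ and their forms are nondegenerate, $V\cong V'$.
\end{proof}

\section{Pairs which generate no vector of weight one}

For Ising vectors $e,f$ define $e_0=e$, $e_1=f$ and $e_{m+1}=\tau_{e_m}e_{m-1}$. For the pair $(\he,\he_p)$ we have $e_m=\he_{mp}$, because an admissible Miyamoto involution inverts every $\sigma_t$.

\begin{theorem}[Sakuma \cite{Sa}]\label{sakuma}
Suppose $\VA(e,f)_1=0$. Then the subalgebra generated by $e$ and $f$ under the product $u\cdot v$ is isometrically isomorphic to $(U_q)_2$ for a vertex $q$, with $e\mapsto\he$ and $f\mapsto\he_q$.
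\end{theorem}

The label $nX$ of $q$ is the \emph{type} of the pair. It is determined by $\la e,f\ra$ and the number $n$ of distinct $e_m$. We use this isomorphism to carry over the notation of Subsection \ref{nine}.

\begin{proposition}\label{vertex}
If the type is not $6A$, this isomorphism extends to an isomorphism $\VA(e,f)\cong U_q$.
\end{proposition}

Most cases are known, and the proof is given in Appendix B. The type $6A$ is not needed as an input and will be covered by Theorem \ref{main}.

\begin{lemma}\label{hess}
Let $e,f$ be admissible in $V$, with $\VA(e,f)_1=0$. There is an orthogonal decomposition $\fa(V)=\bigoplus_j\fa^j$ such that $\tom^j_{(1)}$ is $2/(h_j+2)$ on $\fa^j$ and $0$ on the other summands. If $x=\sum x_j$ with $x_j\in\fa^j$, and $\be_j$ is a root of $R_j$, then
\begin{equation}\label{Q}
512\,(x_{(0)}e,x_{(0)}e_m)=\sum_j\frac{|x_j|^2}2\sum_\al(\al,\be_j)^2\cos2\pi m(\al,q),
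\end{equation}
where $\al$ runs over the roots of $E_8$.
\end{lemma}

\begin{proof}
All $(e_m)_{(1)}$ act on $V_1$ as $1/16$, so all $Z^m_{(1)}$ act as $0$. Let $x\in\fa(V)$ be a common eigenvector of the $\tom^j_{(1)}$, with eigenvalues $w_j$. Then $\sum a_jw_j=1/16$. The vectors $v_j=\tom^j_{(0)}x$ are mutually orthogonal, with $|v_j|^2=2w_j|x|^2$, and every $\tau_{e_m}$ negates them. By \eqref{c1}, $(e_m)_{(2)}v_j=(e_m\cdot\tom^j)_{(1)}x=2a_jw_jx$. So Lemma \ref{ising}(3) gives
\[
e_m\cdot v_j=\tfrac1{16}v_j+16a_jw_j\,(e_m)_{(0)}x .
\]
Averaging over $m$ gives $a_jv_j=16a_jw_j\sum_la_lv_l$. Hence exactly one $w_j$ is nonzero, and it equals $1/(16a_j)=2/(h_j+2)$.

By \eqref{c1} and $x_{(0)}e_m=\frac1{16}\partial x-(e_m)_{(0)}x$, we have for every $x\in\fa(V)$
\[
(x_{(0)}e,x_{(0)}e_m)=(x,(e\cdot e_m)_{(1)}x)-\tfrac1{128}|x|^2 .
\]
The operator $(e\cdot e_m)_{(1)}$ acts on $\fa^j$ as a scalar which does not depend on $V$. We can therefore compute it for the pair $(\he,\he_q)$ in $V_{\sqrt2E_8}$, where $\fa^j=\R R_j$. This gives \eqref{Q}.
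\end{proof}

\section{The moduli space of pairs}

\subsection{Deformation to a vertex}

\begin{lemma}\label{deform}
Let $V$ be saturated with $V_1\ne0$, and let $e,f$ be admissible in $V$. Then there is $t\in\fa$ such that $\VA(e,\sigma_tf)_1=0$ and such that, for this pair, $\fa=\fa^j$ for an index $j$ with $H_j>4$.
\end{lemma}

\begin{proof}
Write $\sigma_tf=\frac1{32}\sum Y_\de$ as in \eqref{dec}, and put
\[
Q_t(x)=512\,(x_{(0)}e,x_{(0)}\sigma_tf)=\sum_{\de\in\Sigma}(\de,x)^2(X_\de,Y_\de).
\]
When Lemma \ref{hess} applies, $Q_t(x)=H_j$ for $x\in\fa^j$ with $|x|^2=2$. By Proposition \ref{sl2}, the set $\Phi$ is the same for $e$ and $f$.

\medskip\noindent\textbf{The case $\Phi\ne\emptyset$.}
For $\ga\in\Phi$, the vectors $X_\ga$ and $Y_\ga$ are unit vectors in the same line. The $t$ for which $Y_\ga=X_\ga$ for all simple roots $\ga$ form a coset of the weight lattice of $\Phi$. Let $t$ lie in this coset. By Lemma \ref{prod}, $X_\ga\cdot X_\de=X_{\ga+\de}$ whenever $\ga,\de,\ga+\de\in\Phi$, and likewise for $Y$. So $Y_\ga=X_\ga$ for all $\ga\in\Phi$.

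By Proposition \ref{sl2}(3), both $e$ and $\sigma_tf$ commute with $s_\ga=\frac18\ga^2-\frac14(X_\ga+X_{-\ga})$. The operator $(s_\ga)_{(1)}$ acts on $\fa$ as half the projection onto $\R\ga$. Since $\Phi$ spans $\fa$, we get $\VA(e,\sigma_tf)_1=0$. Since the $\tom^j$ commute with the $s_\ga$, each component of $\Phi$ lies in a single $\fa^j$.

Average $Q_t$ over the coset modulo the root lattice. By Proposition \ref{class} only the terms with $\de\in\Phi$ survive. So for $\ga\in\Phi$ the average of $Q_t(\ga)$ is $\sum_{\de\in\Phi}(\de,\ga)^2\ge8$. If $\Phi$ is irreducible, choose $t$ with $Q_t(\ga)\ge8$. If $\Phi=A_1\oplus A_1$, choose $t$ with $Q_t(\ga)+Q_t(\ga')\geq16$. By Table \ref{tabH}, $H_j+H_l\ge16$ forces $j=l$. In both cases $\fa=\fa^j$ with $H_j\ge8$.

\medskip\noindent\textbf{The case $\Phi=\emptyset$.}
Here $\fa=\R\ga$ with $|\ga|=1$, and both $e$ and $f$ belong to the first row of Table \ref{tabS}. The component of charge $2\ga$ of $2^{10}e_{(-1)}e$ is $\xi=(X_\ga)_{(-1)}X_\ga$. So \eqref{14} gives $|\xi|=14$. The weight of $\xi$ equals $|2\ga|^2$. Hence $\xi$ and $\xi^*$ generate the lattice VOA $V_{2\Z\be}$, where $\be=\sqrt2\ga$.

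Apply Lemma \ref{ext}, case (B), to the subalgebra $\bigoplus_{n\in\Z}V^{n\ga}$. We obtain a VOA $V_{\Z\be}\otimes(C^0\oplus C^1)$, with $V_2^\ga=e^\be\otimes C^1_1$. The Lie algebra $C_1^1$ is abelian, since $C^0_1=0$.

Write $X_\ga=e^\be\otimes J$. Then $|J_{(1)}J|=|\xi|=14=|J|^2$, so $J^*$ is a multiple of $J$. After rescaling $e^{\be}$ we may assume that $J$ is hermitian, and we normalize $e^{-\be}=-(e^\be)^*$. In the same way we can choose $t$ so that $Y_\ga=e^\be\otimes J'$, with $J'$ hermitian and $(J,J')\geq0$. Replacing $t$ by $t+\ga$ fixes $Y_\ga$ and negates $Y_{\ga/2}$. So we may also assume that $Q_t(\be)\ge0$.

Let $I$ be the real multiple of $J+J'$ with $(J,I)=(J',I)=\sqrt2$. Put $v=e^\be\otimes I$ and $b=(e^\be+e^{-\be})/\sqrt2-I$. Then $b$ is hermitian, so
\[
u=b_{(-1)}b=\ga^2+I_{(-1)}I-\sqrt2(v+v^*)
\]
is a positive multiple of a conformal vector, and it lies in $V$. We have $\la e,v\ra=\sqrt2/32$ and $\kappa(v,v^*)=I_{(-1)}I$. By \eqref{vv},
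\[
\la e,u\ra=\tfrac1{16}+\tfrac1{16}-\tfrac18=0 .
\]
Likewise $\la\sigma_tf,u\ra=0$. So $u$ commutes with $\VA(e,\sigma_tf)$. Since $u_{(1)}\ga=2\ga$, we get $\VA(e,\sigma_tf)_1=0$.

Now $\fa=\fa^j$ with $H_j=Q_t(\be)\geq0$. By Table \ref{tabH} it remains to exclude $R_j=A_1$. In that case $\tom^j_{(1)}\ga=\ga/2$, so $\ga_{(0)}\tom^j=\frac12\partial\ga-\tom^j_{(0)}\ga$ has squared norm $1/2$. But all charges in $V_2$ have length at most $1$, and $\tom^j$ has a nonzero component of charge $0$. Hence this squared norm is less than $2|\tom^j|^2=1/2$, a contradiction.
\end{proof}

\subsection{Existence}

\begin{proposition}\label{exist}
Every admissible pair $(e,f)$ is isomorphic to $(\he,\he_p)$ for some $p\in\Delta$.
\end{proposition}

\begin{proof}
The class of $(\he,\he_p)$ depends only on the orbit of $p$ under the affine Weyl group. So it suffices to find some $p\in\R\otimes E_8$.

Choose $V\supset\VA(e,f)$ as in Lemma \ref{sat}, with $\mathcal E=\{e,f\}$. If $V_1=0$, let $t=0$. Otherwise choose $t$ by Lemma \ref{deform}. Put $f'=\sigma_tf$, so that $V=\VA(e,f',V_1)$, and consider the type of $(e,f')$.

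If it is $1A$, then $f=\sigma_{-t}e$, and the embedding of Theorem \ref{one} sends $(e,f)$ to $(\he,\he_{-t})$. If it is $2B$, then $V_1=0$ by Table \ref{tabH}. So $f=f'$, and Proposition \ref{vertex} applies.

We show that the other types contradict the maximality of $\dim V_1$. For $6A$ take the component $R_j=A_1$. For the remaining types take the first component in Table \ref{tabH}. In each case $R_j=A_{k-1}$ with $k\geq2$ and $H_j\le4$. So $\tom^j$ commutes with $V_1$.

There is a parafermion algebra $P\subset\VA(e,f')$ of level $k$, with $\om_P=\tom^j$, for which $e$ and $f'$ are $P$-simple. If the type is not $6A$, this follows from Proposition \ref{vertex} and the description of $U_q$ as a commutant. For $6A$ we take $P=\VA(\tom^j)\cong L(\frac12,0)$. Theorem \ref{sakuma} then suffices, since $\tom^j_{(1)}$ has only the eigenvalues $0,\frac12,2$ on $(U_q)_2$.

Finally $\la e,\om_P\ra=\la f',\om_P\ra=a_j|\tom^j|^2=(k-1)/32$. By Lemmas \ref{ext} and \ref{grow}, $e$ and $f'$ are admissible in a VOA $\widetilde V\supset V$ with a larger weight one space. So is $f=\sigma_{-t}f'$. This is the required contradiction.
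\end{proof}

\subsection{Faces and uniqueness}

\begin{proof}[\textbf{Proof of Theorem \ref{faces}}]
For $p\in\Delta$ let $F(p)$ be the open face containing $p$, and let $\fa_p$ be the real span of $F(p)-p$. The reflection in a root $\al$ with $(\al,p)\in\Z$ fixes $\he$ and $\he_p$. Hence $\fa(U_p)\subset\fa_p$.

Suppose first that $\fa(U_p)=0$. Apply Lemma \ref{hess} to $(\he,\he_p)$ in $V_{\sqrt2E_8}$, and average \eqref{Q} over $m$. We get
\[
\sum_{(\al,p)\in\Z}(\al,x)^2=\sum_j2h_j|x_j|^2>0\qquad\text{for }x\ne0 .
\]
So the roots with $(\al,p)\in\Z$ span $\R\otimes E_8$, and $p$ is a vertex.

For general $p$, let $\Pi$ be the polytope $\overline{F(p)}\cap(p+\fa(U_p))$, and let $q$ be an extreme point of $\Pi$. Since $\he_q=\sigma_{q-p}\he_p\in U_p$, we have $\fa(U_q)\subset\fa(U_p)\cap\fa_q$. This intersection is zero because $q$ is extreme. So $q$ is a vertex of $\Delta$. Thus $\Pi$ is the convex hull of some vertices of $\overline{F(p)}$, and it contains $p$. Hence $\Pi=\overline{F(p)}$ and $\fa(U_p)=\fa_p$.
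\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
By Proposition \ref{exist} only uniqueness remains. Let $p,p'\in\Delta$ and let $\varphi:U_p\to U_{p'}$ be an isomorphism of pairs. It commutes with $*$, since $*$ fixes the generators. So it restricts to an isometry $\fa_p\to\fa_{p'}$, and the pairs at $p+t$ and $p'+\varphi(t)$ are isomorphic for all $t\in\fa_p$.

Let $q$ be a vertex of $\overline{F(p)}$. For $0\le u<1$, the algebra at $p'+u\varphi(q-p)$ has a weight one space of dimension $\dim F(p')$. By Theorem \ref{faces} this segment does not reach the boundary of $F(p')$ before $u=1$. Its endpoint is then a vertex of the same type as $q$, so it is $q$. Thus $p'+\varphi(q-p)=q$ for every vertex $q$ of $\overline{F(p)}$. Taking the convex combination of these vertices which equals $p$, we get $p'=p$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{diagram}}]
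By Theorems \ref{main} and \ref{faces}, the deformations of the pair at $p$ are the pairs at $p+t$ with $t\in\fa_p$. The folding map $\R\otimes E_8\to\Delta$ does not increase distances. Any two points of $\Delta$ have the form $p\pm t$, where $p$ is their midpoint and $t\in\fa_p$. So the distance defined in the Introduction is the Euclidean distance on $\Delta$. The facet opposite to the vertex of type $nX$ is the wall of the node $nX$, and the Coxeter diagram of $\Delta$ is \eqref{mckay}.
\end{proof}

\begin{remark}
Some hypothesis on $V_1$ is necessary. For generic $t$, the Ising vectors $s_\al$ and $\sigma_ts_\al$ of $V_{\sqrt2A_1}$ generate a vector of weight one on which $(s_\al)_{(1)}$ acts as $1/2$. So this pair is not of the form $(\he,\he_p)$. We do not know whether a pair $(e,f)$ must be admissible as soon as neither $e_{(1)}$ nor $f_{(1)}$ has the eigenvalue $1/2$ on $V_1$.
\end{remark}

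\appendix

\section{Proof of the extension lemma}

In this appendix we shall prove Lemma \ref{ext}. No rationality of $V$ is assumed. Let $\cY$ denote the standard intertwining operators $N^i\times N^j\to N^{i+j}$. They restrict to nonzero intertwining operators among the $P^j$.

Each $C^j$ inherits a positive definite form. It is graded by $\om-\om_P$, with nonnegative weights and finite dimensional homogeneous spaces. Fix homogeneous $c\in C^i$ and $c'\in C^j$. Each coordinate of $Y(u\otimes c,z)(u'\otimes c')$ in a homogeneous basis of $C^l$ is a power of $z$ times an intertwining operator for $P$. By the fusion rules,
\begin{equation}\label{YI}
Y(u\otimes c,z)=\cY(u,z)\otimes I(c,z)
\end{equation}
for unique operators $I(c,z):C^j\to C^{i+j}\{z\}$. We define the vertex operators of $\widetilde V$ by the same formula, now with $u\in N^i$. The vacuum, translation and Virasoro axioms are immediate. The Virasoro element is that of $N^0$ plus $\om-\om_P$.

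\medskip\noindent\textbf{Locality.}
Fix classes $i,j,l$. There are constants $a$ and $\ep\ne0$, depending only on these classes, with the following property. For homogeneous $u\in N^i$, $u'\in N^j$ and a large integer $n$, corresponding homogeneous matrix coefficients of $\cY(u,z)\cY(u',w)$ and $\cY(u',w)\cY(u,z)$ on $N^l$ are
\[
(z-w)^{a-n}G(z,w)\qquad\text{and}\qquad\ep(-1)^n(w-z)^{a-n}G(z,w),
\]
where $G$ is a monomial times a homogeneous polynomial. On $C^l$ put
\[
\Xi=(z-w)^aI(c,z)I(c',w)-\ep(w-z)^aI(c',w)I(c,z).
\]
The corresponding coefficient of $(z-w)^{n+m}[Y(u\otimes c,z),Y(u'\otimes c',w)]$ is $(z-w)^mG\,\Xi$. So it suffices to show that a power of $z-w$ annihilates $\Xi$.

If all four vectors of the matrix coefficient lie in $\bigoplus_jP^j$, then locality in $V$ gives $(z-w)^mG\,\Xi=0$ for some $m$. We can choose such vectors with $G\ne0$, because the $P^j$ are irreducible. Replacing $u$ by its derivatives differentiates the matrix coefficient in $z$. The resulting polynomials have no common zero with $zw(z-w)\ne0$. Hence the annihilator of $\Xi$ in $\C[z^{\pm1},w^{\pm1}]$ contains a power of $z-w$.

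\medskip\noindent\textbf{Unitarity.}
Let $\theta:N^j\to N^{-j}$ be the standard antiunitary maps compatible with $*$ on $N^0$. They send $P^j$ to $P^{-j}$. By Schur's lemma, $*$ on $V$ has the form $\theta\otimes\theta_C$. We extend it to $\widetilde V$ by the same formula, and we give $\widetilde V$ the tensor product form.

We must check that $*$ is an involutive automorphism and that the form is invariant. On given classes, each of these identities has the shape $A_N\otimes A_C=B_N\otimes B_C$. Here $A_N$ and $B_N$ are homomorphisms, or intertwining operators of the same type, among irreducible $N^0$-modules. So $A_N=\lambda B_N$ for a constant $\lambda$. The identity holds on $V$, where $B_N$ has a nonzero matrix coefficient, and this coefficient is a monomial in $z$. Hence $\lambda A_C=B_C$, and the identity holds on $\widetilde V$. \qed

\section{The VOA structure at the vertices}

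In this appendix we shall prove Proposition \ref{vertex}. Let $V=\VA(e,f)$, and let $B\cong(U_q)_2$ be the algebra of Theorem \ref{sakuma}. The Virasoro element $\om$ of $V$ is $\sum\tom^j$, since the difference commutes with $e$ and $f$. The types $1A$ and $2B$ are trivial.

\medskip\noindent\textbf{$5A$ case.}
Zheng \cite{Zh} shows that $V\cong U_q$ as a module for $L(\frac12,0)\otimes L(\frac{25}{28},0)^{\otimes2}$. Dong and Zheng \cite{DZ} show that this module has a unique simple VOA structure. So $V\cong U_q$. By \cite[Appendix A]{LYY2} the only Ising vectors of $U_q$ are the five $\he_{mq}$. The nonzero multiples of $q$ modulo $E_8$ are conjugate under the Weyl group, because their integral root systems are all $A_4\oplus A_4$. Using also $\sigma_q$, we can arrange that $(e,f)$ goes to $(\he,\he_q)$.

\medskip\noindent\textbf{$4B$ case.}
By \cite[Section 3]{LYY2}, $B$ is spanned by commuting conformal vectors of central charges $\frac12,\frac7{10},\frac7{10}$ and by two highest weight vectors of weights $(\frac12,\frac32,0)$ and $(\frac12,0,\frac32)$. So $V$ is a $\Z_2\times\Z_2$ simple current extension, and its VOA structure is unique \cite{DM}. The signs of the two highest weight vectors can be adjusted by the automorphisms coming from the grading.

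\medskip\noindent\textbf{$2A$, $3A$, $3C$ and $4A$ cases.}
For $3A$ and $3C$ see also \cite{M2,SY,Zh}. We treat the four types together by counting zeros of correlation functions, in the manner of Feigin and Stoyanovsky \cite{FS}. In each case $B$ is spanned by $\om$ and by Ising vectors $u_i$, with $i\in\Z_3$ or $i\in\Z_4$, such that distinct $u_i,u_j$ commute unless $j=i\pm1$. These are the $e_m$, together with $\tom^1$ for $2A$.

Let $D$ be the difference between the correlation functions of $N$ vectors of $B$ in $V$ and in $U_q$. It suffices to show that $D=0$, and we use induction on $N$. The function $D$ is $O(z^{-4})$ at infinity in each variable. By induction its poles are at most simple. If one of the vectors is $\om$, the residues in that variable also vanish, so $D=0$. We may therefore assume that all the vectors are among the $u_i$. There is no pole between commuting vectors, and by symmetry there is none between equal vectors.

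Let $u=u_i$ be a vector which occurs most often, at the points $z_1,\dots,z_a$. Let its two neighbours occur at $w_1,\dots,w_b$, so that $b\le2a$. Then
\[
F=D\prod_{m,l}(z_m-w_l)
\]
is a symmetric polynomial in $z_1,\dots,z_a$, of degree at most $b-4$ in each variable. In particular $F=0$ if $a=1$. Let $a\geq2$ and put $F_0(z)=F(z,z,z_3,\dots,z_a)$.

Up to a nonzero factor, $F_0(w_l)$ is the difference of the correlation functions with $u_{(0)}u_{(0)}u_{i\pm1}$ inserted at $w_l$. Decompose $u_{i\pm1}$ into eigenvectors of $u_{(1)}$. The singular vectors of level two for $L(\frac12,\frac12)$ and $L(\frac12,\frac1{16})$ express $u_{(0)}u_{(0)}u_{i\pm1}$ as an element of $u_{(-1)}B+\C\partial^2u$, in the same way in both algebras. So $F_0(w_l)=0$ by induction.

Similarly $F(z,z,z,z_4,\dots)$ corresponds to the insertion of $u_{(-1)}u_{(-1)}u$. It vanishes by induction, because
\[
(64L_{-2}^3+93L_{-3}^2-264L_{-4}L_{-2}-108L_{-6})\vac=0
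\]
in $L(\frac12,0)$. By symmetry $F_0$ then has a double zero at each of $z_3,\dots,z_a$.

Thus $F_0$ has at least $b+2a-4\ge2b-4$ zeros, while its degree is at most $2b-8$. Hence $F_0=0$. By symmetry $F$ is divisible by $\prod_{m>1}(z_1-z_m)^2$, whose degree $2a-2$ exceeds $b-4$. So $F=0$. \qed

\end{document}
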